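# How fast can a good sequence for the pointwise ergodic theorem grow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every integer sequence with $a_{n+1}/a_n\ge 1+1/\log n$ is strong sweeping out. This answers both open problems of Mondal, Roy and Wierdl, and closes the gap in the exponent left by Jones–Wierdl and Jones–Lacey–Wierdl. We determine exactly the pairs $(b,p)$ for which an $L^p$-good sequence can satisfy $a_{n+1}/a_n\ge1+(\log n)^{-b}$, and show that the exponent in Bourgain's random ergodic theorem is sharp. We also prove that $\lfloor\exp((\log n)^c)\rfloor$ is $L^1$-bad for every $c>1$, answering a question of Daskalakis, Mirek and Wierdl. The main tool is a grid that consists of sums of terms of the sequence.

## 1. Introduction

A *system* is an invertible measure-preserving transformation $T$ of a Lebesgue probability space $(X,\mu)$. For a sequence $(a_n)$ of positive integers put
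$$A_Nf(x)=\frac1N\sum_{n\le N}f(T^{a_n}x).$$
We call the sequence

- *$L^p$-good* if $A_Nf$ converges a.e. for every system and every $f\in L^p$;
- *$L^p$-bad* ($p<\infty$) if every aperiodic system has a function $0\le f\in L^p$ with $\limsup A_Nf=\infty$ a.e.;
- *strong sweeping out* if every aperiodic system has sets $F$ of arbitrarily small measure with $\limsup A_N1_F=1$ and $\liminf A_N1_F=0$ a.e.

A strong sweeping out sequence is not $L^p$-good for any $p\le\infty$. We identify infinite sets with their increasing enumerations and write $\log_k$ for the $k$-fold iterated logarithm.

For $b>0$, let $\mathcal G_b$ be the class of sequences with
$$a_{n+1}/a_n\ge 1+(\log n)^{-b}\quad\text{for all large }n.$$
Let $R_b$ be the random set containing each large integer $t$ independently with probability $(\log\log t)^b/t$.

### Previous results

Bellow [Be] proved divergence in $L^p$, $p<\infty$, along lacunary sequences. Akcoglu et al. [A] proved that these sequences are strong sweeping out. For slower growth, the best results were as follows.

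- **Divergence in $L^p$.** Jones and Wierdl [JW, Corollary 2.14] showed that no member of $\mathcal G_b$ is $L^p$-good if $b<1/p$.
- **Convergence.** Jones, Lacey and Wierdl [JLW] showed that $\mathcal G_b$ contains an $L^2$-good sequence if $b>1$. Bourgain [Bou] showed that $R_b$ is almost surely $L^p$-good if $1<p\le2$ and $b>1/(p-1)$; see also the introduction of [BCK].
- **Bounded functions.** Mondal, Roy and Wierdl [MRW] proved strong sweeping out when $a_{n+1}/a_n\ge1+(\log\log n)^{-1+\eta}$. They noted that $1+(\log_3n)^{1+\eta}/\log\log n$ suffices, and they treated random sets with probabilities $(\log_3t)^{1-\eta}/t$.
- **The endpoint $L^1$.** Christ [C] constructed sequences of arbitrarily fast polynomial growth with a weak $(1,1)$ maximal inequality. Daskalakis, Mirek and Wierdl [DMW] proved that $\lfloor\exp((\log n)^c)\rfloor$ is $L^p$-good for $p>1$ and $1<c<8/7$. They asked whether the weak $(1,1)$ inequality holds for it.

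The paper [MRW] ends with two problems. Does $a_{n+1}/a_n>1+1/\log\log n$ imply strong sweeping out? Does $a_{n+1}/a_n\ge1+1/\log n$ imply divergence in $L^2$?

### New results

**Theorem 1.** Let $\delta:\mathbb N\to(0,1]$ be nonincreasing, and suppose that $a_{n+1}\ge(1+\delta(n))a_n$ for $n\ge n_0$. Put
$$\rho(n)=\frac{\delta(n)}{\log(e/\delta(n))}.$$

1. If $\sum_n\rho(n)/n=\infty$, then $(a_n)$ is strong sweeping out.
2. If $1<p<\infty$ and $\limsup\rho(n)^{p-1}\log n=\infty$, then $(a_n)$ is $L^p$-bad.
3. If $\limsup n\rho(n)=\infty$, then $(a_n)$ is $L^1$-bad.

If $\delta(n)\asymp1/\log n$, then $\rho(n)\asymp1/(\log n\log\log n)$ and part 1 applies. So both problems of [MRW] have positive answers. For example, $\lfloor e^{n/\log n}\rfloor$ is strong sweeping out.

On the scale $(\log n)^{-b}$ we obtain a complete classification.

**Theorem 2.**

1. If $0<b\le1$, then every member of $\mathcal G_b$, and almost surely $R_b$, is strong sweeping out.
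2. If $b>1$ and $1\le p<1+1/b$, then every member of $\mathcal G_b$, and almost surely $R_b$, is $L^p$-bad.
3. If $b>1$ and $p\ge1+1/b$, then some member of $\mathcal G_b$, and almost surely $R_b$, is $L^p$-good.

The main content is in parts 1 and 2. Part 3 extends the known positive results to the endpoint by standard arguments.

**Theorem 3.** For every $c>1$, the sequence $\lfloor\exp((\log n)^c)\rfloor$ is $L^1$-bad. In particular, its maximal function is not of weak type $(1,1)$.

We do not know whether the logarithm in the definition of $\rho$ can be removed.

### The method

Mondal's grid method [M], which originates in work of Jones [J], splits the times into independent pieces and gives each piece one coordinate of a product space. Disjoint regions of the product are then matched with disjoint blocks of indices. The times in each block carry the corresponding region into one common small set.

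In [M] and [MRW] the product is a torus and the regions are small cubes. Their number is exponential in the number of pieces, while only about $\log N$ blocks are available below $N$. This is why [MRW] stops at $\log\log n$.

Our construction has a similar matching scheme but a different grid. Our coordinates are short intervals of indices. A grid point selects at most one index from each interval, and summing the selected terms embeds the grid in $\mathbb Z$. Each block then handles a region whose size is about $\rho$ times that of the common set.

## 2. Transference

Let $0<\lambda\le 1$. A *$\lambda$-configuration beyond $N_0$* is a pair of finite nonempty sets $E,W\subset\mathbb Z$ such that every $x\in W$ has an $N\ge N_0$ with
$$\#\{n\le N:x+a_n\in E\}\ge\lambda N.$$
The following lemma is a form of the classical principles of Conze, Stein and Sawyer; compare [A].

**Lemma 4.**

(a) Suppose that for every $\lambda<1$ and every $N_0$ there are $\lambda$-configurations beyond $N_0$ with $|W|/|E|$ arbitrarily large. Then $(a_n)$ is strong sweeping out.

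(b) If $\lambda^p|W|/|E|$ is unbounded over all configurations, then $(a_n)$ is $L^p$-bad.

*Proof.* Fix an aperiodic system, a configuration and an integer $k\ge1$. Choose one $N$ for each $x\in W$, and let $N_1$ be the largest. We first find a set $F$ with
$$\mu(F)\le 2k\frac{|E|}{|W|},\qquad \mu\Big\{\max_{N_0\le N\le N_1}A_N1_F<\lambda\Big\}\le3e^{-k}.\tag{1}$$

Take an integer $H$ larger than both $\operatorname{diam}W$ and $e^k\max_{n\le N_1}a_n$. Take a Rokhlin tower of height $H$ whose complement has measure at most $e^{-k}$.

The union of $\lceil kH/|W|\rceil$ independent random translates of $W$ in $\mathbb Z/H\mathbb Z$ misses an expected proportion at most $e^{-k}$. So there is a set $S$ with $|S|\le2kH/|W|$ such that $W+S$ misses at most $e^{-k}H$ residues.

Let $F$ be the union of the levels indexed by $E+S$ modulo $H$. The maximum in (1) is at least $\lambda$ on every level indexed by $W+S$, except possibly the top $e^{-k}H$ levels. This proves (1).

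(a) Fix $0<\varepsilon<1$. By (1), we can choose inductively sets $F_k$ and integers $1=M_0<M_1<\cdots$ such that $\mu(F_k)\le\varepsilon2^{-k}/M_{k-1}$ and
$$\max_{k\le N\le M_k}A_N1_{F_k}\ge1-2^{-k}$$
outside a set of measure $3e^{-k}$.

Let $F$ be the set of $x$ for which there is a largest $k$ with $x\in F_k$, and this $k$ is even. Then $\mu(F)\le\varepsilon$. The set of $x$ such that $T^{a_n}x\in\bigcup_{l>k}F_l$ for some $n\le M_k$ has measure at most $2^{-k}$.

By Borel–Cantelli, for a.e. $x$ and all large $k$ there is an $N\ge k$ such that $A_N1_F(x)\ge1-2^{-k}$ if $k$ is even, and $A_N1_F(x)\le2^{-k}$ if $k$ is odd.

(b) By (1), choose $\lambda_k$ and $F_k$ such that $\mu(F_k)\le(2^{-k}\lambda_k/k)^p$ and $\sup_NA_N1_{F_k}\ge\lambda_k$ outside a set of measure $3e^{-k}$. Then $f=\sum_k(k/\lambda_k)1_{F_k}$ lies in $L^p$, and $\sup_NA_Nf=\infty$ a.e. Each $A_Nf$ is finite a.e., so the upper limit is infinite a.e. ∎

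## 3. The grid: proof of Theorem 1

Note that $\rho$ is nonincreasing and $\rho\le1$. Write $\Sigma(U)=\sum_{n\in U}a_n$. Call a finite set $U$ of integers $\ge n_0$ *sparse* if $n-m\ge2/\rho(n)$ whenever $m<n$ both lie in $U$.

**Lemma 5.** The map $\Sigma$ is injective on sparse sets.

*Proof.* We use the greedy algorithm, as for Zeckendorf expansions. Let $m<n$ lie in a sparse set $U$, and put $d=\delta(n)$. Since $\delta$ is nonincreasing and $(1+d)^{1/d}\ge2$,
$$a_n/a_m\ge(1+d)^{2/\rho(n)}\ge4^{\log(e/d)}\ge4/d.$$
Hence, for $n=\max U$,
$$a_n\le\Sigma(U)\le a_n+\tfrac14\delta(n)a_n\big(1+\tfrac14+\tfrac1{16}+\cdots\big)<a_{n+1}.$$
So $\Sigma(U)$ determines $\max U$. Subtract that term and repeat. ∎

### The grid

Take finitely many disjoint intervals of integers $I_j\subset[n_0,\infty)$, called *blocks*. Inside $I_j$ place $m_j$ disjoint intervals. Each consists of a *buffer* of $g_j$ indices followed by a *core* of $w_j$ indices, where
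$$g_j\ge2/\rho(\max I_j).$$
A *selection* is a subset of the union of the cores that has at most one index in each core. The buffers make every selection sparse.

For a vector $\mathbf r=(r_j)$ with $0\le r_j\le m_j$, put
$$\Gamma(\mathbf r)=\{\Sigma(U):U\text{ is a selection and }|U\cap I_j|=r_j\text{ for all }j\}.$$
By Lemma 5, **the sets $\Gamma(\mathbf r)$ are pairwise disjoint**, and
$$|\Gamma(\mathbf r)|=\prod_j\binom{m_j}{r_j}w_j^{r_j}.\tag{2}$$
Let $\mathbf e_j$ denote the $j$th unit vector.

### Proof of part 1

Fix $N_0$ and an integer $Q\ge5$. Put
$$I_j=(Q^{j-1},Q^j],\qquad g_j=\lceil2/\rho(Q^j)\rceil.$$
The hypothesis and the monotonicity of $\rho$ give $\sum_j1/g_j=\infty$. The indices $j$ with $g_j>Q^{j-2}$ contribute a finite amount to this sum. So we can choose a finite set $\mathcal J$ with $\sum_{j\in\mathcal J}1/g_j$ as large as we like, such that
$$g_j\le Q^{j-2}\quad\text{and}\quad Q^{j-1}\ge\max(n_0,N_0)\qquad(j\in\mathcal J).$$

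Form the grid on the blocks $I_j$, $j\in\mathcal J$, with
$$w_j=(Q-1)g_j,\qquad m_j=\Big\lfloor\frac{|I_j|}{Qg_j}\Big\rfloor\ge1,\qquad r_j=\lceil m_j/Q\rceil.$$
Set
$$E=\Gamma(\mathbf r),\qquad W=\bigcup_{j\in\mathcal J}\Gamma(\mathbf r-\mathbf e_j).$$

Let $x=\Sigma(U)\in\Gamma(\mathbf r-\mathbf e_j)$. The selection $U$ misses $m_j-r_j+1\ge(1-1/Q)m_j$ cores of $I_j$. For every $n$ in one of these cores, $U\cup\{n\}$ is a selection and $x+a_n\in E$. The number of such $n$ is at least
$$(1-1/Q)^2m_jQg_j\ge(1-1/Q)^2(1-2/Q)Q^j\ge(1-4/Q)Q^j.$$
All of them are at most $Q^j$. Thus $(E,W)$ is a $(1-4/Q)$-configuration beyond $N_0$.

By disjointness and (2),
$$\frac{|W|}{|E|}=\sum_{j\in\mathcal J}\frac{r_j}{(m_j-r_j+1)w_j}\ge\frac1{Q^2}\sum_{j\in\mathcal J}\frac1{g_j}.$$
For each fixed $Q$ this can be made arbitrarily large. Lemma 4(a) applies. ∎

### Proof of parts 2 and 3

Given a large $N$, put $g=\lceil2/\rho(N)\rceil$. Use the blocks
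$$I_j=(2^{j+2}g,\,2^{j+3}g]$$
for all $j\ge0$ with $2^{j+2}\ge n_0$ and $2^{j+3}g\le N$. Their number $J$ satisfies $J\ge\log(N\rho(N))-O(1)$.

Take $g_j=w_j=g$, $m_j=2^{j+1}$ and $r_j=2^j$. Set
$$E=-\Gamma(\mathbf r),\qquad W=-\bigcup_j\Gamma(\mathbf r+\mathbf e_j).$$
If $x=-\Sigma(U)\in-\Gamma(\mathbf r+\mathbf e_j)$, then $x+a_n\in E$ for each of the $2^j+1$ indices $n\in U\cap I_j$. So $(E,W)$ is a $\lambda$-configuration with $\lambda=1/(8g)$.

By (2),
$$\frac{|\Gamma(\mathbf r+\mathbf e_j)|}{|\Gamma(\mathbf r)|}=\frac{2^jg}{2^j+1}\ge\frac g2.$$
Therefore
$$\lambda^p\frac{|W|}{|E|}\gtrsim_p\rho(N)^{p-1}\big(\log(N\rho(N))-O(1)\big).$$

For $p=1$ this is unbounded under the hypothesis of part 3. For part 2, take $N$ along a sequence with $\rho(N)^{p-1}\log N\to\infty$. Eventually $\rho(N)\ge N^{-1/2}$ along it, so the right side tends to infinity. Lemma 4(b) applies in both cases. ∎

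## 4. Proof of Theorem 2

Let $\sigma_t=(\log\log t)^b/t$ for $t\ge t_0$, and $\sigma_t=0$ for $t<t_0$. Finitely many terms do not matter, so we take $t_0$ large. In particular, $\sigma_t$ decreases for $t\ge t_0$.

Let $\xi_t$ be the indicator of the event $t\in R_b$. By the strong law of large numbers, almost surely
$$\sum_{t\le x}\xi_t\sim S(x):=\sum_{t\le x}\sigma_t\sim\log x\,(\log\log x)^b.$$

### Parts 1 and 2

For $\mathcal G_b$ these follow at once from Theorem 1. For $R_b$ we pass to a well-separated subset, as in [MRW].

Put $\eta(s)=1/\log_4s$. Let $Y_t=1$ if some $s\in R_b$ satisfies $s<t\le s+\eta(s)/\sigma_s$, and let $Y_t=0$ otherwise. Almost surely,
$$\sum_{t\le x}\sigma_tY_t\le\sum_{s\in R_b,\ s\le x}\eta(s)=o(S(x)).$$
The variable $Y_t$ depends only on the $\xi_s$ with $s<t$. Hence $\sum_{t\ge t_0}(\xi_t-\sigma_t)Y_t/S(t)$ is a martingale series. It is bounded in $L^2$ because $\sum\sigma_t/S(t)^2<\infty$. Kronecker's lemma now gives $\sum_{t\le x}\xi_tY_t=o(S(x))$ almost surely.

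Thus $R'=\{t\in R_b:Y_t=0\}$ has relative density one in $R_b$. Its enumeration $(a'_n)$ satisfies $\log\log a'_n\sim\log n$. So for large $n$,
$$\frac{a'_{n+1}}{a'_n}\ge1+\frac{\eta(a'_n)}{(\log\log a'_n)^b}\ge1+\frac1{2(\log n)^b\log_3n}.$$
Theorem 1 applies to $R'$ with
$$\rho(n)\asymp\frac1{(\log n)^b\,\log_2n\,\log_3n}.$$
It shows that $R'$ is strong sweeping out if $b\le1$, and $L^p$-bad if $p<1+1/b$.

Both properties pass to $R_b$. Averages of an indicator over $R_b\cap[1,x]$ and over $R'\cap[1,x]$ differ by $o(1)$. For $f\ge0$, the first average is at least $1-o(1)$ times the second. ∎

### Part 3

For a finitely supported measure $\nu$ on $\mathbb Z$, write $\nu f=\sum_t\nu(t)f\circ T^t$. Let $\alpha_N$ be the uniform distribution on $a_1,\dots,a_N$. Let $f^*$ be the conditional expectation of $f$ on the invariant sets.

**Lemma 6.** Let $b>1$. Suppose that probability measures $\nu_N$ satisfy $\nu_Nf\to f^*$ a.e. for every system and every $f\in L^1$, and that
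$$\|\hat\alpha_N-\hat\nu_N\|_\infty=O\big((\log N)^{-b/2}\big).$$
Then $(a_n)$ is $L^{1+1/b}$-good.

*Proof.* Let $0\le f\in L^{1+1/b}$ and $\tau>1$. Put $N_k=\lceil\tau^k\rceil$, $D_k=\alpha_{N_k}-\nu_{N_k}$ and $f_k=f1_{\{f\le k^b\}}$. Then
$$\sum_k\|D_k(f-f_k)\|_1\le2\int f\cdot\#\{k\ge1:k^b<f\}\le2\int f^{1+1/b}.$$
By the spectral theorem,
$$\sum_k\|D_kf_k\|_2^2\lesssim\int f^2\sum_{k\ge1:\,k^b\ge f}k^{-b}\lesssim\int f^{1+1/b}.$$
So $A_{N_k}f\to f^*$ a.e. Since $NA_Nf$ is nondecreasing in $N$, all limit points of $A_Nf$ lie in $[f^*/\tau,\tau f^*]$. Let $\tau\downarrow1$ along a sequence. ∎

*The random set.* Take $\nu_N(t)=\sigma_t/S(a_N)$ for $t\le a_N$. Birkhoff's theorem and summation by parts give $\nu_Nf\to f^*$.

For an integer $x$, apply Bernstein's inequality at $x^2$ equally spaced frequencies, and use the trivial derivative bound between them. By Borel–Cantelli, almost surely
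$$\sup_\theta\Big|\sum_{t\le x}(\xi_t-\sigma_t)e^{2\pi it\theta}\Big|=O\big(\sqrt{S(x)\log x}\big).$$
Take $x=a_N$, and use $\theta=0$ to compare $N$ with $S(a_N)$. This gives
$$\|\hat\alpha_N-\hat\nu_N\|_\infty=O\big((\log\log a_N)^{-b/2}\big)=O\big((\log N)^{-b/2}\big),$$
so Lemma 6 applies.

*A member of $\mathcal G_b$.* Put $\delta(1)=1$ and $\delta(n)=\min(1,(\log n)^{-b})$ for $n\ge2$. Define
$$t_1=1,\qquad l_n=\lceil\delta(n)t_n\rceil,\qquad t_{n+1}=t_n+3l_n.$$
Choose the integers $a_n$ independently and uniformly in $[t_n,t_n+l_n)$. Since $a_n<2t_n$, we have $a_{n+1}-a_n\ge2l_n\ge\delta(n)a_n$. So $(a_n)\in\mathcal G_b$.

The recursion gives $t_n\ge n$ and $\log t_{N+1}=O(N/(\log N)^b)$. Also $l_n\to\infty$, and $l_n$ is eventually nondecreasing because $\delta(n+1)/\delta(n)=1-O(1/n)$.

Let $\nu_N=\mathbb E\alpha_N$. Hoeffding's inequality at $t_{N+1}^2$ equally spaced frequencies gives, almost surely,
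$$\|\hat\alpha_N-\hat\nu_N\|_\infty=O\big(\sqrt{(\log t_{N+1})/N}\big)=O\big((\log N)^{-b/2}\big).$$

The measure $\nu_N$ is dominated by the kernel equal to $1/(Nl_n)$ on $[t_n,t_{n+1})$ for $n\le N$. This kernel has mass 3 and is nonincreasing outside a fixed initial segment. By the maximal ergodic theorem, $\sup_N\nu_N|f|$ is of weak type $(1,1)$.

Finally, $\nu_N$ fixes invariant functions. For bounded $g$, we have $\nu_N(g-g\circ T)\to0$ uniformly, because $l_n\to\infty$. These two classes span a dense subspace of $L^1$, so $\nu_Nf\to f^*$ a.e. for all $f\in L^1$. Lemma 6 applies. ∎

## 5. Proof of Theorem 3

Let $h(x)=\exp((\log x)^c)$ and $a_n=\lfloor h(n)\rfloor$. If $c>2$, part 3 of Theorem 1 applies with $\delta(n)=(\log n)^{c-1}/n$ for large $n$.

From now on, $1<c\le2$. The following count replaces Lemma 5.

**Proposition 7.** Fix $m\ge1$, $C>1$, $0<\eta<1$ and signs $s_1,\dots,s_m\in\{\pm1\}$. The number of integer points $y\in[N,CN]^m$ with pairwise distinct coordinates and
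$$\Big|\sum_js_jh(y_j)\Big|\le m\tag{3}$$
is $O(N^\eta)$.

*Deduction of Theorem 3.* Fix $J$ and let $N\to\infty$. Put $I_j=(2^jN,2^{j+1}N]$ for $0\le j<J$, and put $r=2^J-1$.

Let $\mathcal U$ be the family of sets $U\subset\bigcup_jI_j$ with $|U\cap I_j|=2^j$ for all $j$. Define $\mathcal U_j$ in the same way, but with one extra element in $I_j$. Then $|\mathcal U|\asymp_JN^r$ and
$$|\mathcal U_j|=\frac{2^j(N-1)}{2^j+1}|\mathcal U|\ge\frac{N-1}2|\mathcal U|.$$

Set $E=-\Sigma(\mathcal U)$ and $W=-\Sigma(\bigcup_j\mathcal U_j)$. As in Section 3, this is a $\lambda$-configuration with $\lambda=1/(2N)$.

Suppose that two different sets in $\bigcup_j\mathcal U_j$ have the same sum. Their symmetric difference gives a solution of (3) with distinct coordinates and $m\le2r+2$. Their intersection has at most $r$ elements. By Proposition 7, there are $O_J(N^{r+1/2})$ such pairs.

Hence $|W|\ge JN|\mathcal U|/3$ for large $N$, while $|E|\le|\mathcal U|$. So $\lambda|W|/|E|\ge J/6$. Since $J$ is arbitrary, Lemma 4(b) applies. ∎

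To prove Proposition 7, we show that too many solutions would force an exact identity along an algebraic curve, and that no such identity exists. This strategy comes from the determinant method of Bombieri–Pila [BP] and Pila–Wilkie [PW]. Salberger and Wooley [SW] used a similar strategy for sums of high powers.

### 5.1. There is no identity along a curve

**Lemma 8.** Let $K\supset\mathbb R$ be a field. For $1\le j\le m$, let $X_j,\ell_j,\varphi_j,G_j\in K[[t]]$ have nonzero constant terms and satisfy
$$X_j\ell_j'=X_j',\qquad\ell_j\varphi_j'=c\varphi_j\ell_j',\qquad G_j'=G_j\varphi_j'.\tag{4}$$
If $c=2$, assume also that $\varphi_j=\ell_j^2$. Suppose that the $X_j$ are algebraic over $K(t)$ and not all constant, and that the $\varphi_j$ are pairwise distinct. Then $\sum_jG_j\ne0$.

*Proof.* Suppose that $\sum G_j=0$ and that $X_1$ is nonconstant. The coefficients of the series and of their algebraic equations generate a countable extension of $\mathbb Q(c)$. Embed it in $\mathbb C$, fixing $c$. Thus we may assume $K=\mathbb C$.

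Algebraic power series converge, so by (4) all the series converge. Moreover, $X_j$ is a constant multiple of $e^{\ell_j}$, $\varphi_j$ is a constant multiple of a branch of $\ell_j^c$, and $G_j=\gamma_je^{\varphi_j}$ with $\gamma_j\ne0$. If $X_j$ is constant, so are $\ell_j,\varphi_j,G_j$.

The $X_j$ are meromorphic functions on a common compact Riemann surface. For each nonconstant $X_j$, remove the finitely many points where $e^{\ell_j}\in\{0,1,\infty\}$. All our functions then continue analytically along every path in the remaining surface. Fix a small disc $\Delta$ in it, near $t=0$.

Choose a loop based in $\Delta$ along which each nonconstant $X_j$ has winding number $k_j\ne0$. A generic integer combination of small loops around the zeros and poles has this property. Put $k_j=0$ when $X_j$ is constant. Continuing $n$ times around the loop replaces $\ell_j$ by $\ell_j+2\pi ik_jn$.

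*Case $1<c<2$.* For $k_j\ne0$, put $\beta_j=\ell_j/(2\pi ik_j)$. After enough turns, the continuation of $\beta_j$ stays in the right half-plane. So for large $n$, the continuation of $\varphi_j$ is $B_j(n+\beta_j(t))^c$. Here the power is principal and $B_j\ne0$ is a constant. Therefore, for $t\in\Delta$ and large $n$,
$$\text{const}+\sum_{k_j\ne0}\gamma_j\exp\big(B_j(n+\beta_j(t))^c\big)=0.\tag{5}$$

We claim that the constant sequence $1$ and the sequences $\exp(B(n+\beta)^c)$, for distinct pairs $(B,\beta)$ with $B\ne0$, are linearly independent for large $n$. Indeed,
$$B(n+\beta)^c=Bn^c+cB\beta n^{c-1}+o(1).$$
Treat the constant sequence as the case $B=0$. In a nontrivial relation, divide by a term for which $(\operatorname{Re}B,\operatorname{Re}(B\beta))$ is lexicographically largest. Every other quotient either tends to zero or equals $\exp(i(un^c+u'n^{c-1}))+o(1)$ with real $(u,u')\ne(0,0)$. The latter sequences have Cesàro mean zero by the theorems of Fejér and van der Corput [KN, Chapter 1, §§2–3]. Averaging in $n$ gives a contradiction, which proves the claim.

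By (5), for each $t\in\Delta$ there is a $j\ne1$ with $(B_j,\beta_j(t))=(B_1,\beta_1(t))$. One $j$ works for uncountably many $t$, and hence for all $t$. The continuations of $\varphi_j$ and $\varphi_1$ then coincide. So $\varphi_j=\varphi_1$, a contradiction.

*Case $c=2$.* Put $\zeta_j=\exp(4\pi ik_j\ell_j)$. Continuation gives
$$\sum_jG_j(t)\,e^{-4\pi^2k_j^2n^2}\zeta_j(t)^n=0.$$
The sequences $e^{-4\pi^2k^2n^2}\zeta^n$ are linearly independent for distinct pairs $(k^2,\zeta)$. To see this, consider the smallest $k^2$ in a relation, and note that a nontrivial finite sum $\sum c_\zeta\zeta^n$ cannot decay faster than every exponential.

So for each $t$, the $G_j(t)$ with $(k_j^2,\zeta_j(t))=(k_1^2,\zeta_1(t))$ sum to zero. The same index set $I$ occurs for uncountably many $t$. Hence, identically, $\sum_{j\in I}G_j=0$ and $\zeta_j=\zeta_1$ for $j\in I$.

It follows that $\pm\ell_j=\ell_1+q_j$ for $j\in I$, with constants $q_j$. These constants are distinct because the $\varphi_j$ are. We obtain $\sum_{j\in I}\gamma_je^{q_j^2}e^{2q_j\ell_1}=0$. This is impossible, since $\ell_1$ is nonconstant. ∎

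### 5.2. Proof of Proposition 7

We use standard facts about Tate algebras [Bos, §§2.2–2.3]. Let $K$ be a field complete under a nontrivial non-archimedean absolute value. Let $\mathcal T_m=K\langle v_1,\dots,v_m\rangle$ be the ring of power series whose coefficients tend to zero, normed by the largest coefficient.

- **(T1)** $\mathcal T_m$ is Noetherian and its ideals are closed. Its completion at a point $z\in K^m$ of the unit polydisc is $K[[v-z]]$.
- **(T2)** (Noether normalization.) If $\mathcal A=\mathcal T_m/\mathfrak p$ has Krull dimension $d$, there are $w_1,\dots,w_d\in\mathcal T_m$ of norm at most 1 that induce a finite injection $\mathcal T_d\to\mathcal A$.
- **(T3)** If $\mathcal A$ is also a domain, all its maximal ideals have height $d$. This follows from (T2) by going-down, since $\mathcal T_d$ is normal and has this property.

Put $\varepsilon=\eta/m$ and cover $[N,CN]^m$ by $O(N^\eta)$ cubes of side $N^{1-\varepsilon}$. It suffices to show that each cube contains $O(1)$ of the points being counted. Suppose not. Then, along a sequence $N\to\infty$, there are sets $Y_N$ of such points, each contained in one cube, with $|Y_N|\to\infty$.

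**Step 1: a field in which (3) becomes an equation.** We use Robinson's asymptotic field [LR]. Fix a nonprincipal ultrafilter $\omega$ on our sequence of $N$. For a real sequence $u=(u_N)$, put
$$\|u\|=\lim_\omega|u_N|^{1/\log N}.$$
The sequences with $\|u\|<\infty$, modulo those with $\|u\|=0$, form a field. On it, $\|\cdot\|$ is a non-archimedean absolute value. Let $K$ be its completion. Then $\mathbb R\subset K$ and $\|N\|=e$. An integer sequence that is nonzero in $K$ has absolute value at least 1.

Fix a point $x=x^{(N)}\in Y_N$ for each $N$. Consider the following functions of $v_j$:
$$X_j=x_j+N^{1-\varepsilon/2}v_j,\qquad\ell_j=\log X_j,\qquad\varphi_j=\ell_j^c,\qquad G_j=s_j\frac{e^{\varphi_j}}{h(N)}.$$
They are holomorphic and bounded by $N^{O(1)}$ on the complex disc $|v_j|\le N^{\varepsilon/4}$. For $G_j$ this uses $c\le2$.

By Cauchy's estimates, their $k$th Taylor coefficients are at most $N^{O(1)-k\varepsilon/4}$. The same bound holds for their $k$th remainders on $|v_j|\le1$. So their Taylor series define elements of $\mathcal T_m$, which we denote by the same letters. These satisfy (4), with derivatives taken in $v_j$.

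Each sequence of points $y\in Y_N$ gives a point $(y-x)/N^{1-\varepsilon/2}$ of $K^m$. The set $\mathcal Y$ of all these points is infinite, because $|Y_N|\to\infty$. Their coordinates have absolute value at most $\theta=e^{-\varepsilon/2}<1$.

By the remainder estimate, the values of our series on $\mathcal Y$ are the classes of the corresponding real values. Hence, at every point of $\mathcal Y$:

- $X_j,\ell_j,\varphi_j,G_j$ are nonzero;
- the $\varphi_j$ are pairwise distinct, since $|(\log y_j)^c-(\log y_k)^c|\ge1/(CN)$ for $j\neq k$;
- $\sum_jG_j=0$, by (3) and $\|1/h(N)\|=0$.

Among the infinite subsets of $\mathcal Y$, choose one, $\mathcal Y'$, whose vanishing ideal $\mathfrak p\subset\mathcal T_m$ is maximal under inclusion. This is possible by (T1). Any element outside $\mathfrak p$ has only finitely many zeros in $\mathcal Y'$, so $\mathfrak p$ is prime.

The domain $\mathcal A=\mathcal T_m/\mathfrak p$ has infinitely many maximal ideals, so its dimension $d$ is at least 1. Let $V$ be the irreducible algebraic variety defined by $\mathfrak p\cap K[v]$.

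**Step 2: $\dim V\le d$.** Suppose otherwise. Then some $d+1$ coordinates are algebraically independent on $\mathcal Y'$. Take the $H=D^{d+1}$ monomials in these coordinates with all exponents less than $D$. They are linearly independent on $\mathcal Y'$, so their evaluation determinant $\Theta$ at some $H$ points of $\mathcal Y'$ is nonzero.

Each coordinate of each point is an integer sequence divided by $N^{1-\varepsilon/2}$. Therefore
$$\|\Theta\|\ge e^{-(d+1)DH}.\tag{6}$$

Take $w_1,\dots,w_d$ from (T2). After subtracting constants, we may assume $w_k(0)=0$. Then $\|w_k(z)\|\le\theta$ for all $z\in\mathcal Y'$.

Let $u_1,\dots,u_q$ generate $\mathcal A$ as a $\mathcal T_d$-module. By the open mapping theorem, every monomial in $v$ can be written in $\mathcal A$ as a convergent series
$$\sum_{k\le q}\ \sum_{\nu\in\mathbb Z_{\ge0}^d}c_{k,\nu}\,u_kw^\nu,$$
with coefficients bounded independently of the monomial.

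Expand $\Theta$ multilinearly. A nonzero term involves $H$ distinct pairs $(k,\nu)$. For large $H$, their degrees $|\nu|$ sum to at least $\kappa H^{1+1/d}$, where $\kappa=\kappa(d,q)>0$. The ultrametric inequality gives
$$\|\Theta\|\le C_1^H\,\theta^{\kappa H^{1+1/d}}=\big(C_1\theta^{\kappa D^{1+1/d}}\big)^H,$$
with $C_1$ independent of $D$. This contradicts (6) for large $D$.

**Step 3: an identity along a curve.** The singular locus of $V$ is a proper subvariety, so it contains only finitely many points of $\mathcal Y'$. Choose a smooth point $z\in\mathcal Y'$.

The completed local ring $\widehat{\mathcal O}_{V,z}$ is a power series ring in $\dim V\le d$ of the coordinates $v_j-z_j$. By (T1), it surjects onto the completion of $\mathcal A$ at $z$, which has dimension $d$ by (T3). A proper quotient of a power series ring has smaller dimension. So the surjection is an isomorphism, $\dim V=d\ge1$, and $\sum G_j=0$ in $\widehat{\mathcal O}_{V,z}$.

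Set one of these $d$ local coordinates equal to $t$ and the others equal to zero. This parametrizes a smooth branch of an algebraic curve through $z$. We obtain series $v_j(t)\in K[[t]]$, algebraic over $K(t)$ and not all constant, along which $\sum G_j=0$.

Substitute these series into the Taylor expansions of $X_j,\ell_j,\varphi_j,G_j$ at $z$. By Step 1 and the chain rule, the resulting series satisfy all the hypotheses of Lemma 8. This contradiction proves Proposition 7, and with it Theorem 3. ∎
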